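\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{paralist}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Bu}{\textsc{Builder}\xspace}
\newcommand{\Pa}{\textsc{Painter}\xspace}
\newcommand{\ORN}{\textsc{Online Ramsey Number}\xspace}
\newcommand{\rt}{\tilde r}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\strategy}[1]{\par\medskip\noindent
  \fbox{\parbox{0.97\textwidth}{\small #1}}\par\medskip}

\title{Online Ramsey Number is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Ramsey game, Builder draws edges one at a time on an unlimited supply of vertices, and Painter colors each edge red or blue as soon as it appears. The \emph{online Ramsey number} $\rt(G,H)$ is the least number of rounds in which Builder can force a red copy of $G$ or a blue copy of $H$. We show that deciding whether $\rt(G,H)\le k$, with $k$ in unary, is PSPACE-complete. This holds even if $G$ is a matching, $H$ is bipartite and $k$ is the trivial lower bound $e(G)+e(H)-1$. We also show that computing the diagonal number $\rt(H,H)$ is NP-hard.
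\end{abstract}

\section{Introduction}\label{sec:intro}

Ramsey's theorem says that for any graphs $G$ and $H$, every red-blue coloring of the edges of a large enough complete graph contains a red copy of $G$ or a blue copy of $H$. The least number of vertices that suffices is the Ramsey number $r(G,H)$.

The online version counts how many edges one has to inspect in order to find such a copy. It is a game between two players, \Bu and \Pa, which starts with infinitely many vertices and no edges. In every round \Bu joins two nonadjacent vertices and \Pa colors the new edge red or blue. The game is over as soon as it contains a red $G$ or a blue $H$ as a subgraph.

\begin{definition}
The \emph{online Ramsey number} $\rt(G,H)$ is the least $k$ such that \Bu can end the game within $k$ rounds against every strategy of \Pa. We abbreviate $\rt(H,H)$ to $\rt(H)$.
\end{definition}

Target graphs have at least one edge and no isolated vertices. We write $e(H)$ for the number of edges of $H$, $G+H$ for a disjoint union, and $tH$ for the disjoint union of $t$ copies of $H$. \Pa can always color the first $e(G)-1$ edges red and the rest blue, which gives the \emph{trivial bound}
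\[
\rt(G,H)\ge e(G)+e(H)-1 .
\]
We study how hard it is to compute the exact value.

\begin{definition}
\ORN is the following problem.

\noindent\textbf{Input:} Simple graphs $G$ and $H$, and an integer $k$ in unary.

\noindent\textbf{Goal:} Decide whether $\rt(G,H)\le k$.
\end{definition}

Our main result determines its complexity, and shows that it is already hard to tell whether the trivial bound is attained.

\begin{theorem}\label{thm:main}
\ORN is PSPACE-complete. It remains so when $G$ is a matching, $H$ is bipartite and $k=e(G)+e(H)-1$.
\end{theorem}

Hardness for unary $k$ implies hardness for binary $k$. For matchings the encoding makes no difference, since drawing $t$ disjoint copies of $H$ shows that $\rt(tK_2,H)\le t\cdot e(H)$.

With a single target graph we obtain a weaker conclusion, by a different argument. We do not know whether this case is PSPACE-hard too.

\begin{theorem}\label{thm:diag}
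\ORN is NP-hard when restricted to instances with $G=H$.
\end{theorem}

\topic{Examples.} Let $G=2K_2$. The trivial bound is then $e(H)+1$, and \Bu can attain it only if every blue edge ends up in the copy of $H$. For $H=K_{1,3}$ this is impossible. \Pa waits until some vertex has two blue edges, and from then on she colors red all new edges at that vertex. Thus $\rt(2K_2,K_{1,3})>4$.

Now take $H=K_{1,3}+K_{1,2}$ and let \Bu start by drawing the larger star. If its third edge is colored red, he keeps the two blue edges as the smaller star and begins again on new vertices, where \Pa cannot afford another red edge. The other cases are just as easy, and $\rt(2K_2,H)=6$ attains the trivial bound. So one component of $H$ can absorb a failed attempt at another. Our reduction makes failed attempts compete for room in $H$.

\topic{History.} Online Ramsey numbers were introduced independently by Beck~\cite{Beck} and by Kurek and Ruci\'nski~\cite{KR}. Their growth for cliques was studied by Conlon~\cite{Conlon} and by Conlon, Fox, Grinshpun and He~\cite{CFGH}. Exact values are known only for special targets, such as certain paths and cycles~\cite{CDLL,GKP}. Pra{\l}at~\cite{Pralat} established $\rt(K_3,K_4)=17$ by a large computer search.

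The closest earlier work is that of Dvo\v{r}\'ak and Valla~\cite{DV}. They consider a variant in which the graph that \Bu may draw is restricted, and prove that deciding the winner is PSPACE-complete. Their reduction needs a starting position with precolored edges. It therefore does not apply to $\rt(G,H)$, where the board is empty, all vertices are alike and any edge may be drawn. As far as we know, no hardness result was available for the online Ramsey number itself.

\topic{Related work.} In the offline setting, Burr~\cite{Burr} showed that computing $r(G,H)$ is NP-hard. M.~Schaefer~\cite{MSchaefer} proved that it is $\Pi_2^p$-complete to decide whether every coloring of a given host graph contains a red $G$ or a blue $H$. Slany~\cite{Slany} proved PSPACE-completeness for Ramsey games in which two players take turns coloring the edges of a given graph. His reductions also use precolored edges.

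\topic{Proof outline.} Membership in PSPACE is routine. At most $2k$ vertices are touched in $k$ rounds, so we may play on a board of that size. We search the game tree to depth $k$ and look for $G$ and $H$ by brute force.

For hardness, the formula has to be stored entirely in the target graphs. In Section~\ref{sec:selection} we turn it into an auxiliary \emph{selection game} on a graph $\Gamma$ of bounded degree. There \Bu offers pairs of vertices, \Pa selects one vertex of each pair, and \Bu needs the selected vertices to stay independent.

In Section~\ref{sec:target} we simulate this game with $G=(t+1)K_2$. In effect, \Pa has $t$ opportunities to stop a vertex from gaining further blue edges, and \Bu cannot waste a single blue edge. One component of $H$ is a tree $K$, which \Bu has to complete at some point. The way in which he approaches $K$ names a pair. By rejecting either the last edge or the one before it, \Pa selects a vertex of that pair. The unfinished tree then fits into only one place in $H$, and two such places overlap when the corresponding vertices of $\Gamma$ are adjacent. The rest of $H$ absorbs the results of all other rejections.

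Theorem~\ref{thm:diag} is proved in Section~\ref{sec:diag}, which is independent of the two preceding sections.

\section{Construction of a selection game}\label{sec:selection}

Let $\Gamma$ be a graph whose vertex set is $\{1,\dots,n\}\times\{1,2\}$. We call $\{(i,1),(i,2)\}$ the $i$-th \emph{pair}.

\begin{definition}
In each round of the \emph{selection game} on $\Gamma$, \Bu names a pair, possibly one that he has named before, and \Pa selects one of its two vertices. \Bu \emph{survives $t$ rounds} if the first $t$ selected vertices are distinct and pairwise nonadjacent.
\end{definition}

We need this game to be hard on graphs of bounded degree, with a small gap between the two outcomes. Fix $\Delta=320$.

\begin{lemma}\label{l:selection}
From a quantified Boolean formula $\varphi$ one can compute in polynomial time a graph $\Gamma$ with $n\ge2$ pairs and maximum degree at most $\Delta$, and an integer $t$ with $2\le t\le n$, such that:
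\begin{compactenum}[(a)]
\item if $\varphi$ is false, \Pa can prevent \Bu from surviving $t-1$ rounds;
\item if $\varphi$ is true, \Bu can survive $t$ rounds.
\end{compactenum}
\end{lemma}

The proof combines two familiar devices. The graph is a consistency graph of local assignments, as in Feige et al.~\cite{FGLSS}. The order of the quantifiers is enforced by penalizing a player who departs from it; see T.~J.~Schaefer~\cite{TSchaefer} and, for an online game, B\"ohm and Vesel\'y~\cite{BV}.

\begin{proof}
By standard transformations we may assume that
\[
\varphi=\exists x_1\forall y_1\cdots\exists x_r\forall y_r\ \exists z_1\cdots\exists z_p:\ \psi ,
\]
where $r\ge1$ and $\psi$ is in conjunctive normal form with at most three literals per clause. We may also assume that each variable occurs in at most three clauses. To achieve this, replace the occurrences of a variable $v$ by new variables $v_1,\dots,v_\ell$, quantified existentially at the end, and add the implications $v\to v_1$, $v_1\to v_2$, \dots, $v_\ell\to v$.

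Introduce a dummy variable $y_0$ and a dummy variable $w_C$ for every clause $C$. We first define a graph $\Gamma_0$, whose vertices are divided into \emph{groups}.
\begin{compactitem}
\item For $1\le j\le r$, the group $L_j$ has a vertex for each assignment to $y_{j-1},x_j,y_j$. Two vertices form a pair if they differ only in $y_j$.
\item For a clause $C$, the group $L_C$ has a vertex for each assignment to $w_C$ and the variables of $C$ that satisfies $C$. Two vertices form a pair if they differ only in $w_C$.
\end{compactitem}
Two vertices are adjacent if they give different values to some variable. In particular, every group is a clique. A vertex assigns at most four variables, a variable appears in at most five groups, and a group has at most $16$ vertices. The maximum degree is therefore at most $\Delta$. Let $t_0$ be the number of groups.

Suppose that $\varphi$ is false. Then there are functions $\sigma_j$ such that $\psi$ fails under every assignment with $y_j=\sigma_j(x_1,\dots,x_j)$ for all $j$. When \Bu names a pair in $L_j$, \Pa answers as follows.
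\begin{compactitem}
\item If $j<r$ and a vertex of $L_{j+1}$ has already been selected, she disagrees with that vertex on $y_j$.
\item Otherwise, if one vertex from each of $L_1,\dots,L_{j-1}$ has been selected, she reads $x_1,\dots,x_j$ from these vertices and the named pair, and chooses $y_j=\sigma_j(x_1,\dots,x_j)$.
\end{compactitem}
Her other answers are arbitrary. Assume that \Bu survives $t_0$ rounds. Then exactly one vertex has been selected from each group, and together they define an assignment that satisfies $\psi$. By the first rule, $L_j$ was used before $L_{j+1}$ for every $j<r$. Hence the second rule determined every $y_j$, so $\psi$ fails, a contradiction.

Suppose that $\varphi$ is true. \Bu sets $y_0=0$ and goes through $L_1,\dots,L_r$ in this order. In $L_j$ he names the pair given by the known value of $y_{j-1}$ and the winning value of $x_j$, and \Pa's answer sets $y_j$. He then chooses $z_1,\dots,z_p$ so that $\psi$ holds, and in each $L_C$ he names the pair that agrees with this assignment. In this way he survives $t_0$ rounds.

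Finally, let $\Gamma$ consist of two disjoint copies of $\Gamma_0$ and put $t=2t_0$. Each player uses the above strategy separately in the two copies. Part (b) is immediate. Part (a) holds because among any $2t_0-1$ rounds, at least $t_0$ are played in the same copy.
\end{proof}

\section{Construction of the target graphs}\label{sec:target}

Fix $\Gamma$, $n$ and $t$ from Lemma~\ref{l:selection}. The red target is $G=(t+1)K_2$, so the trivial bound is $e(H)+t$. To define the blue target $H$, let $m=n+t+2$ and let $d$ be the least multiple of $3$ such that
\begin{equation}\label{eq:d}
d>m+\Delta+2^{\Delta+1}\Delta nt .
\end{equation}
Put $d_j=d+3j$ for $1\le j\le n$, and $d_j=d$ for $n<j\le m$.

\subsection{The key and the blocks}

The \emph{key} $K$ is a tree of depth three. Its \emph{root} $c$ is adjacent to $m$ \emph{middle vertices} $s_1,\dots,s_m$. Each $s_j$ is adjacent to a \emph{hub} $h_j$, and $h_j$ has $d_j-1$ \emph{leaves}, so its degree is $d_j$. We speak of \emph{root edges} $cs_j$, \emph{middle edges} $s_jh_j$ and \emph{leaf edges}. The branches with indices $n+1,\dots,m$ are isomorphic to each other. The hub $h_m$ is called the \emph{port}.

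If at most two leaves are deleted from $K$, the root can still be recognized as the midpoint of every path with six edges. So the above terms make sense in any copy of such a tree. The index of a hub $h_j$ with $j\le n$ can be read from its degree.

For a vertex $\alpha=(i,b)$ of $\Gamma$, let $K_\alpha$ be $K$ with $b$ leaves of $h_i$ deleted. The \emph{block} $B_\alpha$ is $K_\alpha$ with one more edge, the \emph{tag}, which joins $s_{m-1}$ to a new vertex. We do not count this new vertex among the leaves.

The \emph{core} is obtained from disjoint copies of all the $2n$ blocks as follows. For each edge $\alpha\beta$ of $\Gamma$ we identify a leaf of the port of $B_\alpha$ with a leaf of the port of $B_\beta$, using different leaves for different edges. We continue to call an identified vertex a leaf of both ports.

\subsection{Recipes and scraps}

A \emph{recipe} is an order in which \Bu will draw the edges of the key or of a block. A \emph{scrap} is an initial segment of a recipe, with which he may be left after a red edge. There are two kinds of recipes. Ties in the orders below are broken in an arbitrary fixed way.

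\begin{enumerate}
\item For $1\le i\le n$, the \emph{key recipe} $R_i$ lists the edges of $K$. The root edges come first, then the middle edges, and then the leaf edges, with those at $h_i$ at the very end. Its scraps are the nonempty initial segments that omit at least three edges.

\item For a vertex $\beta$ of $\Gamma$ and a set $S$ of its neighbors, take $B_\beta$ and label $|S|$ leaves of its port with the elements of $S$. The \emph{block recipe} $R_{\beta,S}$ lists the edges in this order:
\begin{compactenum}[(i)]
\item the root edges;
\item the tag and all middle edges except $s_{m-1}h_{m-1}$;
\item the edges to unlabeled leaves;
\item the edges to labeled leaves;
\item the edge $s_{m-1}h_{m-1}$.
\end{compactenum}
Its scraps are all the nonempty proper initial segments.
\end{enumerate}

We regard a scrap as the graph formed by its edges, which may be disconnected. Scraps of different recipes count as different even when they are isomorphic.

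The graph $H$ consists of three kinds of \emph{parts}:
\begin{compactenum}
\item one copy of the key, which is a connected component of $H$;
\item the blocks, glued together into the core;
\item $t$ copies of every scrap. In each copy, a leaf labeled $\alpha$ is identified with a leaf of the port of $B_\alpha$ that is used in no other identification.
\end{compactenum}

There are at most $2n\cdot2^\Delta$ block recipes, and each has at most $\Delta$ scraps that contain a labeled leaf. So at most
\begin{equation}\label{eq:used}
\Delta+2^{\Delta+1}\Delta nt
\end{equation}
leaves of any port are used in identifications. By \eqref{eq:d}, the port has more than $t$ further leaves. Thus $H$ is well defined, and it can be constructed in polynomial time because $\Delta$ is a constant. It is bipartite, with the middle vertices and the leaves forming one side.

\topic{Intuition.} The scraps make every rejection harmless for \Bu, except at the last two edges of the key. The danger is that they also offer spare room for an almost complete key. The tag rules this out. A scrap of a block recipe may contain all of $K_\beta$ except the edge $s_{m-1}h_{m-1}$, but its vertex $s_{m-1}$ already has degree two. If \Bu leaves that edge of the key for last, \Pa keeps $s_{m-1}$ at degree one, and the scrap is useless. On the other hand, \Bu can always add a tag to a copy of $K_\beta$, since he has $t+1$ equivalent places for it.

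\medskip
Call a vertex \emph{heavy} if its degree exceeds $d$.

\begin{observation}\label{o:structure}
The graph $H$ has the following properties.
\begin{compactenum}[(a)]
\item Let $u\,v\,w$ be a path in $H$ with $w$ heavy. Then $u$ is the root of a part, it has degree $m$, and none of its neighbors has degree one.
\item Let $T$ be a subgraph of $H$ isomorphic to $K$ with two leaves deleted. Then $T$ has the same root and the same set of hubs as the key or as one of the blocks.
\end{compactenum}
\end{observation}

\begin{proof}
(a) Roots have degree at most $m<d$, hubs with index above $n$ have degree at most $d$, and all other vertices that are not hubs have degree at most three. So $w$ is a hub $h_j$ of some part, with $j\le n$. Its leaves have degree one in $H$, because only leaves of ports are identified. Hence $v=s_j$ and $u$ is the root of this part.

The part contains a leaf edge. By the order of the recipes, it contains all root edges, and at every middle vertex it contains the middle edge or the tag.

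(b) The tree $T$ has a hub of degree at least $d_1-2>d$. By (a), the root of $T$ is the root of some part, and the two have the same $m$ middle vertices. Apart from the root, each of these middle vertices must have a neighbor of degree at least $d-2>1$.

In a scrap of a block recipe, $s_{m-1}$ is adjacent only to the root and to the end of the tag, which has degree one. A scrap of a key recipe is a component of $H$ with fewer edges than $T$. So the part is the key or a block. The end of a tag cannot serve as a hub of $T$, so the hubs coincide too.
\end{proof}

\subsection{Strategies of the two players}

We begin by noting that attaining the trivial bound leaves no room for waste.

\begin{observation}\label{o:tight}
Suppose that \Bu follows a strategy that always ends the game within $e(H)+t$ rounds. If no red $(t+1)K_2$ appears in a play, then at its end the blue edges form exactly a copy of $H$.
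\end{observation}

\begin{proof}
The play ends with a blue graph that contains $H$. If this graph has more than $e(H)$ edges, consider the moment when there were exactly $e(H)$ blue edges. The game was not over, so there were fewer than $t$ red edges. \Pa could have colored the following edges red until there were $t$ of them. The game would then have been unfinished after $e(H)+t$ rounds, a contradiction.
\end{proof}

\begin{lemma}\label{l:false}
If \Pa can prevent \Bu from surviving $t-1$ rounds of the selection game, then $\rt((t+1)K_2,H)>e(H)+t$.
\end{lemma}

\begin{proof}
Assume for a contradiction that \Bu has a strategy as in Observation~\ref{o:tight}.

\Pa will \emph{lock} some vertices, which means that she colors red every later edge at them. She will also \emph{mark} some vertices. At first she is \emph{active}, and no vertex is locked or marked. Given a new edge $f$, add it to the blue graph and let $T$ be the component that contains it. We call $f$ a \emph{threat} if $T$ is isomorphic to $K$ or to $K$ with one leaf deleted, and the root of $T$ is not marked. \Pa runs a selection game on the side, in which she follows her winning strategy.

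\strategy{
\textbf{Algorithm \textsc{Lock}:} When \Bu draws an edge $f$, apply the first rule that fits.
\begin{compactenum}
\item If an end of $f$ is locked, color $f$ red.
\item If \Pa is inactive or $f$ is not a threat, color $f$ blue.
\item If $f$ is a root edge of $T$, lock the root. If $f$ is a middle edge of $T$, lock its middle vertex. In both cases color $f$ red and become inactive.
\end{compactenum}
Now $f$ is a leaf edge of $T$. Let $T'$ be the current blue component of the root of $T$. It is $K$ with two leaves deleted.
\begin{compactenum}\setcounter{enumi}{3}
\item If both missing leaves belong to the same hub $h_i$ with $i\le n$, name the $i$-th pair in the selection game and let $(i,b)$ be the answer. Color $f$ blue if $b=1$ and red if $b=2$. Then lock $h_i$ and mark the root. If this rule has now been used $t-1$ times, become inactive.
\item Otherwise, lock the one or two hubs of $T'$ that miss a leaf, color $f$ red and become inactive.
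\end{compactenum}
}

We must justify that $T'$ misses two leaves and not just one. While \Pa is active, a threat can become blue only by Rule~4, which marks its root. So any blue component isomorphic to $K$ with one leaf deleted has had its root marked, at the latest when its last edge was drawn. The root of $T$ is unmarked, so $T'$ is not such a component.

Rule~4 locks one vertex. Rules~3 and~5 lock at most two, and they can be applied only once in total, after at most $t-2$ uses of Rule~4. Hence at most $t$ vertices are ever locked. Every red edge has a locked end, so no red $(t+1)K_2$ appears. By Observation~\ref{o:tight}, the final blue graph is a copy of $H$, and we identify it with $H$. The degree of a locked vertex in $H$ is the blue degree that it had when it was locked.

\smallskip
\emph{Rule~3 is never used.} Since $n\ge2$, the graph $T-f$ contains a path with two edges from the root of $T$ to a heavy hub. If Rule~3 is used, then in $H$ this root has degree $m-1$ or has a neighbor of degree one. Both contradict Observation~\ref{o:structure}(a).

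\smallskip
\emph{Rule~5 is never used.} By Observation~\ref{o:structure}(b), the hubs of $T'$ are the hubs of the key or of a block. The hubs locked by Rule~5 have degrees not divisible by $3$. Either there are two of them, or there is one and it is not heavy. But the key has no hub whose degree is not divisible by $3$, and a block has exactly one, which is heavy.

\smallskip
\emph{Rule~4 is used at most $t-2$ times.} Consider a use with answer $\alpha=(i,b)$, and let $P$ be the blue component of the marked root at the end of that round. Then $P\cong K_\alpha$, and $P$ has a locked hub of degree $d_i-b$. Among the key and the blocks, only $B_\alpha$ has a hub of this degree. By Observation~\ref{o:structure}(b), applied to $T'\subseteq P$, the tree $P$ has the same root and the same hubs as $B_\alpha$. The sum of the degrees of the hubs is the same in $P$ as in $B_\alpha$. So each hub has the same neighbors in both, and in particular $P$ contains every leaf of the port of $B_\alpha$.

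Let a later use of Rule~4 have answer $\beta$ and component $P'$. If $P'$ met $P$, it would contain $P$, since it is a blue component at a later time. The two trees would then have the same root, which is impossible because that root was already marked. So $P$ and $P'$ are disjoint. It follows that $\alpha\neq\beta$. It also follows that $\alpha$ and $\beta$ are nonadjacent, as otherwise the ports of $B_\alpha$ and $B_\beta$ would share a leaf. Thus \Bu survives all the rounds played in the selection game, and there can be at most $t-2$ of them.

\smallskip
We have shown that \Pa stays active throughout, and that every marked vertex is the root of a block. Consider the edge of the key component of $H$ that was drawn last. The root of the key is never marked, so this edge was a threat. It was colored blue, so it was handled by Rule~4. But that rule marks the root, a contradiction.
\end{proof}

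\begin{lemma}\label{l:true}
If \Bu can survive $t$ rounds of the selection game, then $\rt((t+1)K_2,H)=e(H)+t$.
\end{lemma}

\begin{proof}
We give a strategy with two properties, assuming that \Pa uses at most $t$ red edges: \Bu never draws an edge that meets a red edge, and he finishes with a blue graph isomorphic to $H$. This takes at most $e(H)+t$ rounds. If \Pa uses one more red edge, it completes a red $(t+1)K_2$, and the game ends no later than if she had used blue from that round on. So these two properties suffice.

A leaf of the port of an existing blue block is \emph{free} if only one edge has been drawn at it. To \emph{attempt} a recipe or a scrap, \Bu draws its edges in order. For a leaf labeled $\alpha$ he uses a free leaf of the port of $B_\alpha$, and for every other vertex he uses a new one. If an edge is colored red, the attempt \emph{fails} and he stops it at once. The blue edges of a failed attempt form an initial segment of the recipe. Whenever this segment is a scrap, he keeps it as one of the copies of that scrap.

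\strategy{
\textbf{Algorithm \textsc{Assemble}:}
\begin{compactenum}
\item Start a selection game and follow the strategy that survives $t$ rounds. Repeat the following until a blue key appears. Let $i$ be the index of the pair that the strategy names next, or let $i=1$ if $t$ rounds have been played. Attempt $R_i$. If the red edge is the last or the second to last edge of $R_i$, the blue edges form $K_{(i,1)}$ or $K_{(i,2)}$, respectively; record $(i,1)$ or $(i,2)$ as \Pa's selection. In all other cases leave the selection game unchanged.
\item Let $I$ be the set of selected vertices. For each $\alpha\in I$, take the blue copy of $K_\alpha$ and join $s_{n+1},s_{n+2},\dots,s_{m-1}$ in turn to new vertices, until one of these edges is blue. Use the result as the block $B_\alpha$.
\item For each vertex $\beta\notin I$ of $\Gamma$ in turn, let $S$ be the set of neighbors of $\beta$ whose blocks already exist. Attempt $R_{\beta,S}$ until an attempt succeeds, and use the result as $B_\beta$.
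\item Go through all scraps in order of nonincreasing number of edges. Attempt the current scrap repeatedly until it has exactly $t$ copies.
\end{compactenum}
}

There are at most $t$ failed attempts altogether, so every loop terminates. We go through the steps and check that they produce $H$.

In Step~1, each selection costs a red edge. So at most $t$ selections are made, and the selected vertices are distinct and pairwise nonadjacent. Any failure that is not a selection leaves a scrap or nothing.

In Step~2 there are $m-1-n=t+1$ middle vertices to try, so one of the edges is blue. The branches $n+1,\dots,m-1$ are isomorphic, so after renaming them this edge is the tag of $B_\alpha$.

In Step~3, every failure again leaves a scrap or nothing. The set $I$ is independent, so for each edge of $\Gamma$ the later of its two blocks is built in this step. At that moment the two ports get exactly one common leaf. Hence the blocks form the core.

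When the turn of a scrap comes in Step~4, all its existing copies come from failed attempts, so there are at most $t$ of them. A failed attempt at a scrap leaves a strictly shorter scrap or nothing. So no copy of a scrap is created after its turn, and in the end every scrap has exactly $t$ copies, attached to the core as in $H$.

A free leaf is available whenever one is needed. At no time does a scrap have more than $t$ copies, so the number of leaves of a port that are shared with other parts never exceeds \eqref{eq:used}. At most $t$ others have received a red edge, and the port has more leaves than that.

It remains to see that no edge is drawn at an end of a red edge. An attempt stops at its first red edge. Vertices of earlier attempts are used again in only two ways. Free leaves are used in Steps~3 and~4, and by definition they lie on no red edge. Middle vertices are used in Step~2, each at most once, and the red edge that stopped their attempt was a leaf edge. This proves both properties.
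\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in Section~\ref{sec:intro} that the problem lies in PSPACE. Deciding whether a quantified Boolean formula $\varphi$ is true is PSPACE-complete~\cite{SM}. Given $\varphi$, compute $\Gamma$ and $t$ by Lemma~\ref{l:selection}, and output
\[
G=(t+1)K_2,\qquad \text{the bipartite graph } H \text{ defined above},\qquad k=e(H)+t .
\]
This takes polynomial time, and $k=e(G)+e(H)-1$. If $\varphi$ is false, then $\rt(G,H)>k$ by Lemma~\ref{l:false}. If $\varphi$ is true, then $\rt(G,H)=k$ by Lemma~\ref{l:true}.
\end{proof}

\section{Construction with a single target graph}\label{sec:diag}

Let $\tau(F)$ be the least size of a vertex cover of $F$. We use the following known bound; see~\cite{GKP} and \cite[Lemma~1]{BDV}.

\begin{observation}\label{o:greedy}
If $F$ has a vertex of degree $N+1$, then $\rt(F)\ge\tau(F)N/2$.
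\end{observation}

\begin{proof}
\Pa colors an edge red unless one of its ends already has $N$ red edges. No red $F$ appears. Every blue edge has an end of red degree $N$, so a blue $F$ requires at least $\tau(F)$ such vertices.
\end{proof}

We will construct graphs for which this bound is so close to the truth that $\rt(F)$ reveals a vertex cover number.

\topic{Intuition.} To match the bound, \Bu has to obtain vertices of red degree $N$ for about $N/2$ rounds each. \Pa may obstruct this with blue edges. We therefore put a large matching into $F$, which makes such edges useful to \Bu, and we arrange that he never pays more than about $N/2$ rounds for one of them. The next lemma shows how.

\begin{lemma}\label{l:stream}
Let $D\ge2$ be even. Playing on new vertices, \Bu can produce an unending sequence of vertex-disjoint \emph{items}, each of which is a blue edge or a vertex of red degree $D$. For every $j$, the first $j$ items are produced within $j(D/2+1)+D^3$ rounds.
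\end{lemma}

\begin{proof}
Put $a=D/2$. \Bu keeps a pool of vertices that have no blue edge. For $1\le\ell\le a$, \emph{level} $\ell$ consists of the vertices in the pool with red degree $\ell$. Level $0$ is the infinite set of new vertices. Whenever an edge is colored blue, it becomes an item and its ends are removed. \Bu repeats the following.

\strategy{
\textbf{Algorithm \textsc{Stream}:}
\begin{compactenum}
\item If some level $\ell\in\{1,\dots,a\}$ has fewer than $D$ vertices, take the least such $\ell$ and join two nonadjacent vertices of level $\ell-1$.
\item Otherwise, remove a vertex $u$ from level $a$. For $\ell=a-1,a-2,\dots,0$, join $u$ to a vertex of level $\ell$ that is not adjacent to it, stopping at the first blue edge. If all these edges are red, then $u$ has red degree $D$ and becomes an item.
\end{compactenum}
}

The required vertices exist. In Step~1, level $\ell-1$ has at least $D$ vertices, each of degree less than $a$. In Step~2, level $\ell$ still has at least $D$ vertices when its turn comes, and $u$ has fewer than $D$ neighbors.

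Step~1 adds at most two vertices to a level with fewer than $D$. In Step~2 a level gains at most one vertex, and only after it has lost one. So each of the levels $1,\dots,a$ always has at most $D+1$ vertices, and the red degrees in the pool sum to at most $(D+1)a(a+1)/2\le D^3$.

Just before any edge is drawn, the red degrees of its ends sum to less than $D$. Thus each item has total red degree at most $D$. Between two steps, if there are $j$ items, there are at most $(jD+D^3)/2$ red edges and at most $j$ blue ones. This gives the stated bound, and it also shows that new items keep appearing.
\end{proof}

\begin{observation}\label{o:union}
For any graphs $X$ and $Y$ we have $\rt(X+Y)\le\rt(X)+\rt(X,Y)+\rt(Y)$.
\end{observation}

\begin{proof}
\Bu plays up to three games on disjoint sets of vertices. He first forces a monochromatic $X$, say a blue one. He then forces a red $X$ or a blue $Y$. In the latter case he is done. In the former case he has $X$ in both colors, and it suffices to force a monochromatic $Y$.
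\end{proof}

\topic{Construction of $F$.} It is NP-complete to decide whether $\tau(Q)\le s$ for a graph $Q$ of maximum degree at most three~\cite{GJS}. Let $Q$ have $q$ vertices, none of them isolated, and let $s\le q$. Put
\[
L=2q^4,\qquad N=96qL,\qquad R=N^3,\qquad M=2304q^2R,
\]
and define
\[
X=K_{1,N+1},\qquad Y=RQ+MK_2,\qquad F=X+Y .
\]
The constants hidden in the $O$-notation below are absolute.

\begin{lemma}\label{l:cover}
If $\tau(Q)\le s$, then $\rt(X,Y)\le(Rs+M)N/2+NR/8+O(q^2R)$.
\end{lemma}

\begin{proof}
We may assume that red degrees never exceed $N$, since otherwise the game ends with a red $X$. Put $D=N-L$ and $W=3N+1$. \Bu applies Lemma~\ref{l:stream} with this $D$ until the items include $Rs+W$ vertices or $M$ blue edges.

\smallskip
\emph{Case 1: he has $Rs+W$ vertices and $b<M$ blue edges.} Call these vertices \emph{prepared}. Each of them can receive at most $L$ more red edges. \Bu builds a blue $RQ$ one vertex at a time. He first embeds a vertex cover of size at most $Rs$ into prepared vertices, and then embeds the remaining vertices into new ones.

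When a vertex $v$ is to be embedded, it has at most three neighbors embedded already, and their images are prepared. \Bu picks a candidate for $v$ that is not yet an image and has no red edge to these images. This is possible also among the prepared vertices, since at least $W>3N$ of them are not yet images. He draws the missing edges between the candidate and the images of the neighbors. If one of them is red, he picks another candidate. Each unsuccessful candidate adds a red edge at one of at most three prepared vertices, so there are at most $3L$ of them. Embedding $v$ therefore takes at most $3(3L+1)\le12L$ rounds, and all of $RQ$ takes at most $12LqR=NR/8$ rounds.

He then applies Lemma~\ref{l:stream} on new vertices, with $N$ in place of $D$, to get $M-b$ items. He joins each item that is a vertex to a new vertex, and this edge must be blue. This completes a blue $Y$. The total number of rounds is at most
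\begin{equation}\label{eq:total}
(Rs+W+M)(N/2+2)+2N^3+NR/8 .
\end{equation}

\emph{Case 2: he has $M$ blue edges and fewer than $Rs+W$ vertices.} He builds a blue $RQ$ by the same procedure, but using new vertices only. Now at most $3N$ candidates fail for each vertex, so this takes at most $12NqR=ML/2$ rounds. The total is at most
\[
(Rs+W+M)(N/2-L/2+1)+D^3+ML/2 ,
\]
which is again at most \eqref{eq:total}.

\smallskip
Since $R=N^3$, the quantity \eqref{eq:total} equals $(Rs+M)N/2+NR/8+O(q^2R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Put $k=(R(s+1)+M)N/2-1$. Both $k$ and the size of $F$ are polynomial in $q$. If $\tau(Q)\ge s+1$, then $\tau(F)\ge R(s+1)+M$, and Observation~\ref{o:greedy} gives $\rt(F)>k$.

Suppose that $\tau(Q)\le s$. Drawing a star with $2N+1$ edges shows that $\rt(X)\le2N+1$. Chv\'atal, R\"odl, Szemer\'edi and Trotter~\cite{CRST} proved that there is a constant $C$ such that $r(Q,Q)\le Cq$ for every $q$-vertex graph $Q$ of maximum degree at most three. Hence $\rt(Q)=O(q^2)$. Among $2(R+M)$ disjoint monochromatic copies of $Q$, at least $R+M$ have the same color, and their union contains $Y$. So $\rt(Y)\le2(R+M)\rt(Q)=O(q^4R)$. Observation~\ref{o:union} and Lemma~\ref{l:cover} now give
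\[
\rt(F)\le(Rs+M)N/2+NR/8+O(q^4R).
\]
As $N=192q^5$, the right-hand side is at most $k$ once $q$ exceeds an absolute constant. The reduction can solve the smaller instances directly. For all the others, $\rt(F)\le k$ if and only if $\tau(Q)\le s$.
\end{proof}

{\small
\begin{thebibliography}{99}
\setlength\itemsep{0pt}

\bibitem{Beck}
{\sc J. Beck}.
{\em Achievement games and the probabilistic method}.
Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~1, 51--78 (1993).

\bibitem{BDV}
{\sc V. Bla\v{z}ej, P. Dvo\v{r}\'ak, T. Valla}.
{\em On induced online Ramsey number of paths, cycles, and trees}.
arXiv:1901.03671 (2019).

\bibitem{BV}
{\sc M. B\"ohm, P. Vesel\'y}.
{\em Online chromatic number is PSPACE-complete}.
arXiv:1604.05940 (2016).

\bibitem{Burr}
{\sc S. A. Burr}.
{\em Determining generalized Ramsey numbers is NP-hard}.
Ars Combinatoria 17, 21--25 (1984).

\bibitem{CRST}
{\sc V. Chv\'atal, V. R\"odl, E. Szemer\'edi, W. T. Trotter}.
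{\em The Ramsey number of a graph with bounded maximum degree}.
Journal of Combinatorial Theory, Series B 34, 239--243 (1983).

\bibitem{Conlon}
{\sc D. Conlon}.
{\em On-line Ramsey numbers}.
SIAM Journal on Discrete Mathematics 23, 1954--1963 (2009).

\bibitem{CFGH}
{\sc D. Conlon, J. Fox, A. Grinshpun, X. He}.
{\em Online Ramsey numbers and the subgraph query problem}.
arXiv:1806.09726 (2018).

\bibitem{CDLL}
{\sc J. Cyman, T. Dzido, J. Lapinskas, A. Lo}.
{\em On-line Ramsey numbers of paths and cycles}.
Electronic Journal of Combinatorics 22(1), P1.15 (2015).

\bibitem{DV}
{\sc P. Dvo\v{r}\'ak, T. Valla}.
{\em On the computational complexity and strategies of online Ramsey theory}.
Electronic Notes in Discrete Mathematics 49, 729--736 (2015).

\bibitem{FGLSS}
{\sc U. Feige, S. Goldwasser, L. Lov\'asz, S. Safra, M. Szegedy}.
{\em Interactive proofs and the hardness of approximating cliques}.
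Journal of the ACM 43, 268--292 (1996).

\bibitem{GJS}
{\sc M. R. Garey, D. S. Johnson, L. Stockmeyer}.
{\em Some simplified NP-complete graph problems}.
Theoretical Computer Science 1, 237--267 (1976).

\bibitem{GKP}
{\sc J. A. Grytczuk, H. A. Kierstead, P. Pra{\l}at}.
{\em On-line Ramsey numbers for paths and stars}.
Discrete Mathematics and Theoretical Computer Science 10(3), 63--74 (2008).

\bibitem{KR}
{\sc A. Kurek, A. Ruci\'nski}.
{\em Two variants of the size Ramsey number}.
Discussiones Mathematicae Graph Theory 25, 141--149 (2005).

\bibitem{Pralat}
{\sc P. Pra{\l}at}.
{\em $\overline{\mathcal R}(3,4)=17$}.
Electronic Journal of Combinatorics 15, R67 (2008).

\bibitem{MSchaefer}
{\sc M. Schaefer}.
{\em Graph Ramsey theory and the polynomial hierarchy}.
Journal of Computer and System Sciences 62, 290--322 (2001).

\bibitem{TSchaefer}
{\sc T. J. Schaefer}.
{\em On the complexity of some two-person perfect-information games}.
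Journal of Computer and System Sciences 16, 185--225 (1978).

\bibitem{Slany}
{\sc W. Slany}.
{\em Graph Ramsey games}.
arXiv:cs/9911004 (1999).

\bibitem{SM}
{\sc L. J. Stockmeyer, A. R. Meyer}.
{\em Word problems requiring exponential time}.
Proceedings of the 5th ACM Symposium on Theory of Computing, 1--9 (1973).

\end{thebibliography}
}
\end{document}
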